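\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}

\begin{document}

\title{Solvability of a higher-order semilinear parabolic equation\\
with singular initial data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige, Kawakami and Okabe determined how singular the initial data of
$\partial_tu+(-\Delta)^mu=|u|^p$ can be if a local-in-time solution is to exist.
We give a short and self-contained proof of their necessary conditions and of all their sufficient conditions.
Existence, including the critical case, follows from a contraction in one time-weighted norm,
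without a majorizing kernel or a supersolution.
The necessary conditions follow from one explicit test function.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This paper is concerned with the Cauchy problem
\begin{equation}
\label{eq:1.1}
\left\{
\begin{array}{ll}
\partial_t u+(-\Delta)^m u=|u|^p,\quad & x\in\R^N,\,\,t>0,\vspace{3pt}\\
u(\cdot,0)=\mu & \mbox{in }\R^N,
\end{array}
\right.
\end{equation}
where $N\ge1$, $m=2,3,\dots$, $p>1$ and $\mu$ is a Radon measure or a locally integrable function.
Throughout the paper we write
$$
n:=\frac{N}{2m},\qquad p_m:=1+\frac1n,\qquad
\mu_*(x):=\left\{
\begin{array}{ll}
|x|^{-N}\big[\log(e+|x|^{-1})\big]^{-n-1} & \mbox{if }p=p_m,\vspace{5pt}\\
|x|^{-\frac{2m}{p-1}} & \mbox{if }p>p_m.
\end{array}
\right.
$$

We begin with the second-order case $m=1$, in which the following is known for nonnegative data and solutions.
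\begin{itemize}
\item[(a)] If $p<p_1$, then a local solution exists exactly when the masses of $\mu$ on unit balls are bounded.
\item[(b)] If $p\ge p_1$, then a local solution exists for small multiples of $\mu_*$, and not for large ones.
\end{itemize}
The necessary conditions go back to Baras and Pierre \cite{BP}.
The sufficient conditions can be proved by means of supersolutions, see \cite{HI,RS}.

For $m\ge2$ the fundamental solution changes sign, and there is no comparison principle.
Galaktionov and Pohozaev \cite{GP} dealt with this by majorizing the kernel.
Ishige, Kawakami and Okabe \cite{IKO} then built, from the fractional heat kernel,
a majorant with an approximate semigroup property.
With it they adapted the supersolutions of \cite{HI} and extended (a) and (b) to all $m$.
They treated more general equations by the same method in \cite{IKO2}.
For the operators $(-\Delta)^{\theta/2}$ with $0<\theta\le2$,
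Ioku, Ishige and Kawakami \cite{IIK} reached the critical singularity by a contraction argument.
To do so they introduced weak Zygmund type spaces, whose theory rests on rearrangements
and on the inequalities of O'Neil and Hardy.
For $m=1$ and $p>p_1$, an optimal class of data for global existence is described by capacities in \cite{DP}.
\vspace{3pt}

Our purpose is to give a simpler proof of the main results of \cite{IKO},
which are Theorems~1.2, 1.3 and 1.4 there and read as follows.
Solutions are understood as in \cite{IKO}, see Definition~\ref{Def}.

\begin{theorem}
\label{Thm:1}
There is $\gamma_1=\gamma_1(N,m,p)>0$ with the following property.
If $\mu$ is a nonnegative Radon measure and \eqref{eq:1.1} has a solution in $\R^N\times[0,T)$, then,
for $0<\sigma\le T^{1/2m}$,
\begin{align}
\label{eq:1.2}
\sup_{x\in\R^N}\mu(B(x,\sigma)) & \le\gamma_1\sigma^{N-\frac{2m}{p-1}},\\
\label{eq:1.3}
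\sup_{x\in\R^N}\mu(B(x,\sigma)) & \le\gamma_1\bigg[\log\bigg(e+\frac{T^{1/2m}}{\sigma}\bigg)\bigg]^{-n}
\quad\mbox{if}\quad p=p_m.
\end{align}
\end{theorem}

\begin{theorem}
\label{Thm:2}
Let $1<p<p_m$. There is $\gamma_2=\gamma_2(N,m,p)>0$ such that \eqref{eq:1.1} has a solution in $\R^N\times[0,T)$
whenever $\mu$ is a signed Radon measure with
$$
\sup_{x\in\R^N}|\mu|(B(x,T^{1/2m}))\le\gamma_2T^{n-\frac{1}{p-1}}.
$$
\end{theorem}

\begin{theorem}
\label{Thm:3}
Let $p\ge p_m$. There is $\gamma_3=\gamma_3(N,m,p)>0$ such that \eqref{eq:1.1} has a local-in-time solution
whenever $\mu$ is a measurable function with $|\mu|\le\gamma_3\mu_*+K$ for some constant $K\ge0$.
\end{theorem}

\begin{corollary}
\label{Cor}
{\rm (i)} Let $p\ge p_m$. There is $\gamma_4=\gamma_4(N,m,p)>0$ such that \eqref{eq:1.1} has no local-in-time solution
if $\mu\ge0$ in $\R^N$ and $\mu\ge\gamma_4\mu_*$ near the origin.
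\newline
{\rm (ii)} For a positive multiple of the Dirac mass, \eqref{eq:1.1} is locally solvable if and only if $p<p_m$.
\end{corollary}

The finer sufficient conditions of \cite[Theorems~5.2 and 5.3]{IKO} come out of the same proof,
the second one under a weaker hypothesis (Theorem~\ref{Thm:4} and Remark~\ref{Rem:1}).

The idea is best seen for $p=p_m$ and $\mu=\mu_*$. Put
$$
\ell(t):=\log(e/t),\qquad 0<t\le1.
$$
The linear solution has supremum norm of order $(t\ell(t))^{-n}$.
The $(p-1)$-th power of this just fails to be integrable in time,
so the usual linearized estimate of the nonlinear term diverges.
However, the $L^p$ norm of the linear solution on unit balls is at most of order $v(t)=t^{-1/p}\ell(t)^{-n}$,
and $v^p=t^{-1}\ell^{-n-1}$ \emph{is} integrable. Its primitive is a multiple of $\ell^{-n}$, and this gives
$$
\int_0^t(t-s)^{-\frac1p}v(s)^p\,ds\le Cv(t).
$$
Since $t^{-1/p}$ is the $L^1$--$L^p$ smoothing rate, the ordinary fixed point argument closes
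in the uniformly local $L^p$ norm with the time weight $v$.
The sign of the kernel plays no role in such an estimate, and its rapid decay is all we need.
The other cases differ only in the choice of weights.

The tools we use are classical.
Contractions in a time-weighted norm are due to Weissler \cite{W} and Kato \cite{K1}.
Lemma~\ref{Lem:1} is the familiar smoothing estimate in Morrey and uniformly local spaces (cf.\ \cite{K2,KY,MT}).
Cutting the datum at a time-dependent height is the standard device of real interpolation.
Logarithmic time weights occur in \cite{IIK,M}, and \cite{IIK} is the closest earlier work on the critical case.
Theorem~\ref{Thm:1} is proved by the test function method \cite{BP,MP},
with the well-known logarithmic cut-off in place of the differential inequality that \cite{IKO} adapts from \cite{IS}.
Our contribution is the observation that, with the weights chosen in Section~4,
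these tools alone yield the sharp results. No result of the cited papers is used in the proofs.
\vspace{3pt}

Section~2 contains the smoothing estimate and the notion of solution.
The necessary conditions are proved in Section~3, and the sufficient conditions in Section~4.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We write $p':=p/(p-1)$, $B(x,\sigma)$ for the open ball with center $x$ and radius $\sigma$,
and $\chi_E$ for the characteristic function of $E$.
Constants $C$ depend only on $N$, $m$, $p$ and the exponents $q$, $r$, $\alpha$, $\beta$ when these occur.

\subsection{The fundamental solution and a smoothing estimate}
Let
$$
G_t(x):=(2\pi)^{-N}\int_{\R^N}e^{ix\cdot\xi-t|\xi|^{2m}}\,d\xi=t^{-n}G_1(t^{-1/2m}x),
\qquad S(t)f:=G_t*f.
$$
Since $e^{-|\xi|^{2m}}$ is an even Schwartz function, so is $G_1$.
In particular $\kappa:=\|G_t\|_{L^1}$ is finite and independent of $t$.
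For a nonnegative function or measure $g$, Fubini's theorem gives
\begin{equation}
\label{eq:2.1}
\int_{B(x,\sigma)}|G_t|*g=\int_{\R^N}|G_t(z)|\bigg(\int_{B(x-z,\sigma)}g\bigg)dz
\le\kappa\sup_{y\in\R^N}\int_{B(y,\sigma)}g.
\end{equation}

Given a positive continuous function $w$ on $(0,1]$, we define the Morrey norms
$$
[f]_q:=\sup_{x\in\R^N,\,0<\tau\le1}\bigg(\frac{1}{\tau^nw(\tau)}\int_{B(x,\tau^{1/2m})}|f|^q\bigg)^{\frac1q}
\quad(1\le q<\infty),\qquad [f]_\infty:=\|f\|_{L^\infty}.
$$
When $q=1$ we allow $f$ to be a measure.
For $w(\tau)=\tau^{-n}$ these are the uniformly local $L^q$ norms.

\begin{lemma}
\label{Lem:1}
Let $1\le q<\infty$ and $q\le r\le\infty$. Then, with $C$ independent of $w$,
$$
[S(t)f]_r\le Cw(t)^{\frac1q-\frac1r}[f]_q,\qquad 0<t\le1.
$$
\end{lemma}
{\bf Proof.}
Put $H:=|G_t|*|f|^q$. Then $|S(t)f|^q\le\kappa^{q-1}H$ by H\"older's inequality,
and $[H]_1\le\kappa[f]_q^q$ by \eqref{eq:2.1}.
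For any $x$, the balls $B(x+t^{1/2m}z,t^{1/2m})$ with $z\in N^{-1/2}{\bf Z}^N$ cover $\R^N$.
On the ball with index $z$ we have $|G_t(x-\cdot)|\le Ct^{-n}(1+|z|)^{-N-1}$,
and the integral of $|f|^q$ over it is at most $t^nw(t)[f]_q^q$.
Summing over $z$, we get $[H]_\infty\le Cw(t)[f]_q^q$.
This settles the case $r=\infty$. For $r<\infty$,
$$
[S(t)f]_r^r\le C[H]_\infty^{\frac rq-1}[H]_1\le Cw(t)^{\frac rq-1}[f]_q^r.\qquad\Box
$$

\subsection{Definition of solutions}
We set ${\mathcal L}^*:=-\partial_t+(-\Delta)^m$.

\begin{definition}
\label{Def}
A function $u\in L^p_{\rm loc}(\R^N\times[0,T))$ is a solution of \eqref{eq:1.1} in $\R^N\times[0,T)$ if,
for every $\varphi\in C_c^\infty(\R^N\times[0,T))$,
\begin{equation}
\label{eq:2.2}
\int_0^T\!\!\int_{\R^N}u\,{\mathcal L}^*\varphi\,dx\,dt
=\int_{\R^N}\varphi(x,0)\,d\mu(x)+\int_0^T\!\!\int_{\R^N}|u|^p\varphi\,dx\,dt.
\end{equation}
\end{definition}
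A function $u$ is a solution in $\R^N\times[0,T)$ with datum $\mu$ if and only if
$T^{\frac{1}{p-1}}u(T^{1/2m}x,Tt)$ is a solution in $\R^N\times[0,1)$ with datum
\begin{equation}
\label{eq:2.3}
\mu_T(E):=T^{\frac{1}{p-1}-n}\mu(T^{1/2m}E).
\end{equation}
For functions this means $\mu_T(x)=T^{\frac{1}{p-1}}\mu(T^{1/2m}x)$.
We shall construct solutions from the integral equation
\begin{equation}
\tag{I}
u(t)=S(t)\mu+{\mathcal N}u(t),\qquad {\mathcal N}u(t):=\int_0^tS(t-s)|u(s)|^p\,ds.
\end{equation}

\begin{lemma}
\label{Lem:2}
Assume that
$$
\sup_{x\in\R^N}|\mu|(B(x,1))+\int_0^1\sup_{x\in\R^N}\|u(s)\|_{L^p(B(x,1))}^p\,ds<\infty.
$$
Then the integrals in {\rm (I)} converge absolutely a.e.\ in $\R^N\times(0,1)$.
If {\rm (I)} holds a.e., then $u$ is a solution of \eqref{eq:1.1} in $\R^N\times[0,1)$.
\end{lemma}
{\bf Proof.}
By \eqref{eq:2.1}, the right-hand side of (I), with $G$ and $\mu$ replaced by $|G|$ and $|\mu|$,
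is integrable over $B(x,1)\times(0,1)$ for every $x$.
This proves the first claim and justifies the use of Fubini's theorem below.
Let $\varphi\in C_c^\infty(\R^N\times[0,1))$.
The Fourier transform shows that $S(t-s){\mathcal L}^*\varphi(t)=-\partial_t\big(S(t-s)\varphi(t)\big)$, so
$$
\int_s^1S(t-s){\mathcal L}^*\varphi(t)\,dt=\varphi(s),\qquad 0\le s<1.
$$
Multiply (I) by ${\mathcal L}^*\varphi$, integrate, and move the even kernel $G$ onto ${\mathcal L}^*\varphi$.
By the last identity, the result is \eqref{eq:2.2}.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm:1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
By \eqref{eq:2.3} and translation, we may take $T=1$ and consider balls centered at the origin.
Since a unit ball is covered by $C$ balls of radius $e^{-1/m}$,
we may also assume that $\tau:=\sigma^{2m}\le e^{-2}$.

Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$.
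Put $\eta:=\zeta^k$ with an integer $k\ge2mp'$.
Then $|\eta^{(j)}|\le C\zeta^{k-2m}\le C\eta^{1/p}$ for $1\le j\le2m$.
For $L\ge1$ with $e^L\tau<1$, set
$$
\varphi(x,t):=\eta\bigg(\frac1L\log\frac{\omega(x,t)}{\tau}\bigg),\qquad\omega(x,t):=|x|^{2m}+t.
$$
This function equals $1$ where $\omega\le\tau$ and vanishes where $\omega\ge e^L\tau$.
Hence it belongs to $C_c^\infty(\R^N\times[0,1))$.
We have $\partial_t\log\omega=\omega^{-1}$ and, by homogeneity,
$|\partial_x^\nu\log\omega|\le C\omega^{-|\nu|/2m}$ for $1\le|\nu|\le2m$.
Every term produced by the chain rule contains at least one factor $L^{-1}$. Thus
$$
|{\mathcal L}^*\varphi|\le C(L\omega)^{-1}\varphi^{\frac1p}\chi_E,\qquad E:=\{(x,t):t>0,\ \tau<\omega<e^L\tau\}.
$$
By Young's inequality, $u{\mathcal L}^*\varphi-|u|^p\varphi\le C(L\omega)^{-p'}\chi_E$.
The set $\{t>0,\ \omega<s\}$ has measure $Cs^{n+1}$, so \eqref{eq:2.2} yields
$$
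\mu(B(0,\sigma))\le\int_{\R^N}\varphi(x,0)\,d\mu(x)\le CL^{-p'}\int_\tau^{e^L\tau}s^{n-p'}\,ds.
$$
For $L=1$ the right-hand side is $C\tau^{n-\frac{1}{p-1}}$, which gives \eqref{eq:1.2}.
If $p=p_m$, then $p'=n+1$ and the right-hand side is $CL^{-n}$.
The choice $L=\frac12\log(1/\tau)$ gives \eqref{eq:1.3}.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sufficient conditions for solvability}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Solutions of integral equation~(I)}
We first reduce the existence problem to a linear estimate and an inequality in one variable.

\begin{proposition}
\label{Prop}
Let $w$ and $v$ be positive continuous functions on $(0,1]$ such that $v\in L^p(0,1)$ and
\begin{equation}
\label{eq:4.1}
\int_0^tw(t-s)^{\frac{1}{p'}}v(s)^p\,ds\le Mv(t),\qquad 0<t<1,
\end{equation}
for some $M>0$. If $\epsilon>0$ is small enough in terms of $N$, $m$, $p$ and $M$,
then \eqref{eq:1.1} has a solution in $\R^N\times[0,1)$ for every $\mu$ with $\sup_x|\mu|(B(x,1))<\infty$ and
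\begin{equation}
\label{eq:4.2}
[S(t)\mu]_p\le\epsilon v(t),\qquad 0<t<1.
\end{equation}
\end{proposition}
{\bf Proof.}
Let $X$ be the Banach space of measurable functions on $\R^N\times(0,1)$ with finite norm
$$
\|u\|_X:=\mathop{\rm ess\,sup}_{0<t<1}\,\frac{[u(t)]_p}{v(t)}.
$$
Let $\|u_1\|_X,\|u_2\|_X\le2\epsilon$.
Since $\big||u_1|^p-|u_2|^p\big|\le p(|u_1|+|u_2|)^{p-1}|u_1-u_2|$, H\"older's inequality on each ball gives
$$
\big[|u_1(s)|^p-|u_2(s)|^p\big]_1\le p(4\epsilon)^{p-1}v(s)^p\|u_1-u_2\|_X.
$$
By Minkowski's inequality, Lemma~\ref{Lem:1} with $(q,r)=(1,p)$, and \eqref{eq:4.1},
$$
\|{\mathcal N}u_1-{\mathcal N}u_2\|_X\le CM\epsilon^{p-1}\|u_1-u_2\|_X\le\frac12\|u_1-u_2\|_X
$$
for small $\epsilon$. Taking $u_2=0$, we also get $\|{\mathcal N}u_1\|_X\le\epsilon$.
By \eqref{eq:4.2}, the map $u\mapsto S(\cdot)\mu+{\mathcal N}u$ is therefore a contraction of the ball $\{\|u\|_X\le2\epsilon\}$ into itself.
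As $v\in L^p(0,1)$, Lemma~\ref{Lem:2} applies to its fixed point.
$\Box$

\subsection{Conditions on the initial data}
The next theorem is stated for $T=1$. For general $T$ one applies it to $\mu_T$.

\begin{theorem}
\label{Thm:4}
Problem~\eqref{eq:1.1} has a solution in $\R^N\times[0,1)$ in each of the following cases,
provided that $\gamma\in(0,1]$ is small enough in terms of $N$, $m$, $p$ and $\alpha$ or $\beta$.
\begin{itemize}
\item[{\rm (A)}] $p<p_m$, and $\mu$ is a signed Radon measure with $|\mu|(B(x,1))\le\gamma$ for all $x\in\R^N$.
\item[{\rm (B)}] $1<\alpha<p$, and $\mu$ is a measurable function with
$$
\int_{B(x,\sigma)}|\mu|^\alpha\,dy\le\gamma\sigma^{N-\frac{2m\alpha}{p-1}},\qquad x\in\R^N,\,\,0<\sigma\le1.
$$
\item[{\rm (C)}] $p=p_m$, $\beta>0$, and $\mu$ is a measurable function with
$$
\int_{B(x,\sigma)\cap\{|\mu|>\lambda\}}|\mu|\,dy\le\gamma\,\frac{\ell(\sigma)^{\beta-n}}{[\log(e+\lambda)]^\beta},
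\qquad x\in\R^N,\,\,0<\sigma\le1,\,\,\lambda\ge0.
$$
\end{itemize}
\end{theorem}
{\bf Proof.}
In each case $\sup_x|\mu|(B(x,1))<\infty$.
We choose $w$ and $v\in L^p(0,1)$, and check \eqref{eq:4.1} and \eqref{eq:4.2}.
\vspace{3pt}

\emph{Case} (A). Take $w(t)=t^{-n}$ and $v=w^{1/p'}=t^{-a}$, where $a:=n/p'$. Then $ap=n(p-1)<1$.
The integral in \eqref{eq:4.1} equals $Ct^{1-ap}v(t)\le Cv(t)$.
Since $[\mu]_1\le\gamma$, Lemma~\ref{Lem:1} gives $[S(t)\mu]_p\le C\gamma v(t)$.
\vspace{3pt}

\emph{Case} (B). Take $w(t)=t^{-\frac{\alpha}{p-1}}$ and $v=w^{\frac1\alpha-\frac1p}$.
Since $1<\alpha<p$, the integral in \eqref{eq:4.1} is a convergent beta integral:
$$
\int_0^t(t-s)^{-\frac\alpha p}s^{-\frac{p-\alpha}{p-1}}\,ds=Ct^{-\frac{p-\alpha}{p(p-1)}}=Cv(t).
$$
Since $[\mu]_\alpha^\alpha\le\gamma$, Lemma~\ref{Lem:1} gives $[S(t)\mu]_p\le C\gamma^{1/\alpha}v(t)$.
\vspace{3pt}

\emph{Case} (C). Take $w(t)=t^{-n}\ell(t)^{\beta-n}$ and $v(t)=\big(t^{-1}\ell(t)^{-1-\beta}\big)^{1/p}$.
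As $p=1+1/n$, we have
$$
w^{\frac{1}{p'}}=v\ell^\beta,\qquad
\int_0^tv(s)^p\,ds=\frac{\ell(t)^{-\beta}}{\beta},\qquad
\int_0^tw(s)^{\frac{1}{p'}}\,ds\le Ctw(t)^{\frac{1}{p'}}.
$$
The last inequality holds because $1/p<1$ and $1\le\ell(\theta t)/\ell(t)\le\ell(\theta)$ for $0<\theta\le1$.
Both $w$ and $v$ vary by at most a constant factor on $[t/2,t]$.
Splitting the integral in \eqref{eq:4.1} at $s=t/2$, we bound it by
$$
Cw(t)^{\frac{1}{p'}}\big(\ell(t)^{-\beta}+tv(t)^p\big)\le Cw(t)^{\frac{1}{p'}}\ell(t)^{-\beta}=Cv(t).
$$
For \eqref{eq:4.2}, fix $t$ and write $\mu=\mu_1+\mu_2$,
where $\mu_2:=\mu\chi_{\{|\mu|>\lambda\}}$ and $\lambda:=t^{-n/2}$.
Note that $\ell(\tau^{1/2m})$ is comparable to $\ell(\tau)$.
The hypothesis, at the levels $0$ and $\lambda$, therefore gives
$$
[\mu_1]_p^p\le\lambda^{p-1}[\mu]_1\le C\gamma t^{-\frac12}\le C\gamma v(t)^p,\qquad
[\mu_2]_1\le C\gamma\ell(t)^{-\beta}.
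$$
By Lemma~\ref{Lem:1},
$$
[S(t)\mu]_p\le C[\mu_1]_p+Cw(t)^{\frac{1}{p'}}[\mu_2]_1\le C\gamma^{\frac1p}v(t).
$$
In all three cases Proposition~\ref{Prop} applies when $\gamma$ is small.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Thm:2}.}
The measure $\mu_T$ satisfies (A) with $\gamma=\gamma_2$.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Thm:3}.}
Let $\gamma_3\le1$. Since $(\mu_*)_T\le\mu_*$ for $T\le1$,
after replacing $\mu$ by $\mu_T$ with a small $T$ we may assume that $|\mu|\le\gamma_3(\mu_*+1)$.

If $p>p_m$, fix $\alpha$ with $1<\alpha<\min\{p,n(p-1)\}$.
The function $(\mu_*+1)^\alpha$ is radially decreasing.
For $\sigma\le1$, its integral over $B(x,\sigma)$ is thus at most its integral over $B(0,\sigma)$,
which is at most $C\sigma^{N-\frac{2m\alpha}{p-1}}$.
Hence (B) holds with $\gamma=C\gamma_3^\alpha$.

If $p=p_m$, then $\mu_*(y)\le|y|^{-N}$, and integration in polar coordinates gives
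\begin{equation}
\label{eq:4.3}
C^{-1}\ell(R)^{-n}\le\int_{B(0,R)}\mu_*\,dy\le C\ell(R)^{-n},\qquad 0<R\le1.
\end{equation}
We check (C) with $\beta=n$ and $\gamma=C\gamma_3$.
For $\lambda<2$ it suffices to note that $\int_{B(x,1)}|\mu|\,dy\le C\gamma_3$.
For $\lambda\ge2$, the inequality $|\mu(y)|>\lambda$ forces $\mu_*(y)>\lambda/2\ge1$.
It follows that $|y|<R:=(2/\lambda)^{1/N}$ and $|\mu(y)|\le2\gamma_3\mu_*(y)$. By \eqref{eq:4.3},
$$
\int_{\{|\mu|>\lambda\}}|\mu|\,dy\le C\gamma_3\ell(R)^{-n}\le C\gamma_3[\log(e+\lambda)]^{-n}.
$$
In both cases Theorem~\ref{Thm:4} applies when $\gamma_3$ is small.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Corollary~\ref{Cor}.}
The integral of $\mu_*$ over $B(0,\sigma)$ equals $C\sigma^{N-\frac{2m}{p-1}}$ if $p>p_m$,
and satisfies \eqref{eq:4.3} if $p=p_m$.
Letting $\sigma\to0$ in \eqref{eq:1.2} and \eqref{eq:1.3}, we obtain (i).
The same limit excludes a Dirac mass when $p\ge p_m$.
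When $p<p_m$, Theorem~\ref{Thm:2} applies to any multiple of the Dirac mass if $T$ is small.
$\Box$

\begin{remark}
\label{Rem:1}
{\rm
Theorem~\ref{Thm:4} contains the two remaining existence theorems of \cite{IKO}.
The hypothesis of \cite[Theorem~5.2]{IKO} is condition (B) for $\mu_T$, up to the value of $\gamma$.
Written for $\mu_T$, the hypothesis of \cite[Theorem~5.3]{IKO} is that $p=p_m$ and
$$
\frac{1}{|B(x,\sigma)|}\int_{B(x,\sigma)}\Phi(|\mu_T|)\,dy
\le\Phi\Big(\gamma\sigma^{-N}\big[\log(e+\sigma^{-1})\big]^{-n}\Big),\qquad x\in\R^N,\,\,0<\sigma\le1,
$$
where $\Phi(s):=s[\log(e+s)]^\beta$.
For $\gamma\le1$ the right-hand side is at most $C\gamma\sigma^{-N}\ell(\sigma)^{\beta-n}$.
Since $s\le\Phi(s)[\log(e+\lambda)]^{-\beta}$ for $s>\lambda$, condition (C) follows, with $C\gamma$ in place of $\gamma$.
For $\beta=n$, condition (C) is the counterpart, in terms of level sets, of the smallness condition in \cite[Theorem~1.1]{IIK}.
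}
\end{remark}

\begin{remark}
\label{Rem:2}
{\rm
Like the solutions constructed in \cite{IKO}, ours are bounded away from $t=0$.
Indeed, put $W:=w^{1/p}v$, which equals $t^{-n}$, $t^{-\frac{1}{p-1}}$ and $(t\ell(t))^{-n}$ in cases (A), (B) and (C), respectively.
In each case $tW(t)^{p-1}\le1$.
From $S(t)=S(t/2)S(t/2)$, Lemma~\ref{Lem:1} and \eqref{eq:4.2} we get $[S(t)\mu]_\infty\le C_1\epsilon W(t)$ for some constant $C_1$.
If $\|u\|_X\le2\epsilon$ and $[u(s)]_\infty\le2C_1\epsilon W(s)$ for a.e.\ $s$, then Lemma~\ref{Lem:1} and \eqref{eq:4.1} give
$$
[{\mathcal N}u(t)]_\infty\le C\epsilon^p\bigg(\int_0^{t/2}w(t-s)v(s)^p\,ds+\int_{t/2}^tW(s)^p\,ds\bigg)\le C\epsilon^pW(t).
$$
For small $\epsilon$, all the Picard iterates starting from $0$, and hence the fixed point,
therefore satisfy $|u(x,t)|\le2C_1\epsilon W(t)$ a.e.
}
\end{remark}

\begin{remark}
\label{Rem:3}
{\rm
The existence proofs remain valid, with constants depending also on $C_F$, if $|u|^p$ is replaced by any $F(u)$ such that
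$F(0)=0$ and $|F(a)-F(b)|\le C_F(|a|+|b|)^{p-1}|a-b|$.
This covers \cite[Remark~5.2]{IKO}.
}
\end{remark}

\end{document}
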